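\documentclass[a4paper,11pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\let\phi\varphi
\newcommand{\di}{\mathop{}\!\mathrm{d}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\meas}{\mathfrak{m}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\dS}{\dist_{\mathrm{Spec}}^t}
\newcommand{\dK}{\tilde{\dist}_{\mathrm{Spec}}}
\newcommand{\dH}{\dist^{\mathrm{H}}}
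\DeclareMathOperator{\RCD}{RCD}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Span}{span}

\begin{document}
\title{A short proof of spectral rigidity for RCD spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Honda's theorem that a compact $\RCD$ space is
determined by the image of a B\'erard-Besson-Gallot embedding. It rests on the
uniform density of eigenfunctions and the Leibniz rule, and it needs neither
Gaussian estimates nor Varadhan's formula. We then deduce the relations between
spectral and measured Gromov-Hausdorff convergence. One implication in Honda's
description of these relations is false; we give a counterexample and a
corrected criterion.
\end{abstract}

\section{Introduction}
This note concerns the recovery of a compact space with a lower Ricci curvature
bound from its eigenfunctions. Its aim is a simpler proof of the main rigidity
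theorem of \cite{H}. We also revisit the two convergence theorems which are
derived from rigidity there.

\subsection{Spectral convergence}
By a \emph{space} we mean a compact $\RCD(K,N)$ space
$\X=(X,\dist_X,\meas_X)$, where $K\in\mathbb R$, $N\in[1,\infty)$ and $\meas_X$
has full support. It is not a single point unless we say so. An
\emph{isomorphism} is a measure preserving bijective isometry, and $\Isom(\X)$
is the group of isomorphisms of $\X$ onto itself.

\subsubsection{B\'erard-Besson-Gallot sense}
Let $0=\lambda_0(\X)<\lambda_1(\X)\le\lambda_2(\X)\le\cdots$ be the eigenvalues
of $-\Delta_X$. A \emph{spectral datum} $\ba=(\phi_j^{\ba})_{j\ge0}$ is an
orthonormal basis of $L^2(X,\meas_X)$ formed by corresponding eigenfunctions.
For $t>0$ it defines
\begin{equation}
I_t^{\ba}:X\to\ell^2,\qquad
I_t^{\ba}(x):=\Bigl(\sqrt{\meas_X(X)}\,e^{-\lambda_j(\X)t/2}\phi_j^{\ba}(x)\Bigr)_{j\ge1}.
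\end{equation}
The constant $\phi_0^{\ba}$ does not appear here, and we take it positive. With
$\dH$ the Hausdorff distance in $\ell^2$, put
\begin{equation}\label{eq:dspec}
\dS(\X,\Y):=\max\Bigl\{\sup_{\ba}\inf_{\bb}\dH\bigl(I_t^{\ba}(X),I_t^{\bb}(Y)\bigr),\
\sup_{\bb}\inf_{\ba}\dH\bigl(I_t^{\ba}(X),I_t^{\bb}(Y)\bigr)\Bigr\},
\end{equation}
where $\ba$ and $\bb$ range over the data of $\X$ and $\Y$. B\'erard, Besson and
Gallot \cite{BBG} introduced $\dS$ for closed Riemannian manifolds and showed
that it vanishes only on isometric pairs. Their argument uses charts made of
eigenfunctions, as does its sub-Riemannian version by Inahama \cite{I}. For
$\RCD$ spaces, Honda \cite{H} treated the following questions.
\begin{enumerate}
\item[(Q1)] Does the set $I_t^{\ba}(X)$ determine $\X$?
\item[(Q2)] How is $\dS$-convergence related to measured Gromov-Hausdorff (mGH)
convergence?
\end{enumerate}

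\subsubsection{Kasue-Kumura sense}
Let $p_X$ be the heat kernel and $q_X(x,x',s):=e^{-s-1/s}p_X(x,x',s)$.
Following \cite{KK}, let $\dK(\X,\Y)$ be the infimum of the numbers $\epsilon$
for which some map $f:X\to Y$ satisfies
\[
|q_Y(f(x),f(x'),s)-q_X(x,x',s)|<\epsilon,\qquad \forall x,x'\in X,\ \forall s>0,
\]
and some map $Y\to X$ satisfies the analogous inequality. Question (Q2) can be
asked for $\dK$ as well.

\subsection{Main results}
The main theorem answers (Q1). It is \cite[Theorem 1.1]{H} in full.

\begin{theorem}\label{thm:main}
Let $\ba,\bb$ be spectral data of spaces $\X,\Y$. If
$I_t^{\ba}(X)\subset I_t^{\bb}(Y)$ for some $t>0$, then $\X$ and $\Y$ are
isomorphic after $\meas_Y$ is multiplied by a positive constant.
\end{theorem}

\begin{corollary}[Nondegeneracy]\label{cor:nondeg}
If $\dS(\X,\Y)=0$ and $\meas_X(X)=\meas_Y(Y)$, then $\X$ and $\Y$ are
isomorphic.
\end{corollary}

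For (Q2), let $0=\mu_0(\X)<\mu_1(\X)<\cdots$ be the distinct eigenvalues, and
let $\nu_j(\X)$ be the multiplicity of $\mu_j(\X)$. Call $k\ge1$ a \emph{gap} of
$\X$ if $\lambda_k(\X)<\lambda_{k+1}(\X)$. The subspace
$W_k^{\ba}:=\Span(\phi_1^{\ba},\ldots,\phi_k^{\ba})$ is independent of $\ba$ if
$k$ is a gap, and takes infinitely many values otherwise. For a finite set $S$
of positive integers, $\Isom(\X)$ acts by composition on the set of flags
\[
\mathcal F_S(\X):=\bigl\{(W_k^{\ba})_{k\in S}\,;\ \ba\text{ is a spectral datum of }\X\bigr\}.
\]

\begin{theorem}\label{thm:conv}
Let $\X_n,\X$ be compact $\RCD(K,N)$ spaces with uniformly bounded diameters.
Consider the following conditions.
\begin{enumerate}
\item[(1)] $\meas_{X_n}(X_n)\to\meas_X(X)$, and $\dS(\X_n,\X)\to0$ for some $t>0$.
\item[(2)] $\meas_{X_n}(X_n)\to\meas_X(X)$, and $\dS(\X_n,\X)\to0$ for every $t>0$.
\item[(3)] $\X_n\to\X$ in the mGH sense, and $\mu_j(\X_n)\to\mu_j(\X)$,
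$\nu_j(\X_n)\to\nu_j(\X)$ for all $j$.
\item[(4)] $\X_n\to\X$ in the mGH sense, and $\mu_j(\X_n)\to\mu_j(\X)$ for all $j$.
\item[(5)] $\X_n\to\X$ in the mGH sense, and $\Isom(\X)$ is transitive on
$\mathcal F_S(\X)$ whenever the finite set $S$ consists of gaps of $\X_n$ for
infinitely many $n$.
\end{enumerate}
Then
$(3)\Leftrightarrow(4)\Rightarrow(5)\Leftrightarrow(1)\Leftrightarrow(2)$.
If $\Isom(\X)$ is finite, all five conditions are equivalent.
\end{theorem}

Conditions (1)--(4) are asserted to be equivalent in \cite[Theorem 1.3]{H}.
This is not true in general: Example \ref{ex} gives smooth weighted circles
which satisfy (1) but neither (3) nor (4). Thus Theorem \ref{thm:conv} contains
every valid implication of that statement. The last result is
\cite[Theorem 1.4]{H}.

\begin{theorem}\label{thm:kk}
For $\X_n,\X$ as in Theorem \ref{thm:conv}, we have $\dK(\X_n,\X)\to0$ if and
only if $\X_n\to\X$ in the mGH sense.
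\end{theorem}

\subsection{Strategy of proof}
The inclusion in Theorem \ref{thm:main} gives a map $f:X\to Y$ which matches
eigenfunctions up to constant factors. The proof in \cite{H} obtains the
continuity of $f$ from the pointwise expansion of the heat kernel and Varadhan's
formula. It identifies the measures through the regularity of the dual heat
flow, and it applies Varadhan's formula again to identify the distances. These
tools are supplied by the sharp Gaussian and gradient estimates of \cite{JLZ}
and by the resulting growth bounds for eigenvalues and eigenfunctions. The
related result of Honda and Lu \cite[Theorem 2.5]{HL}, on maps preserving the
heat kernel, relies on the same measure lemma and on Varadhan's formula.

We replace all of this by one qualitative fact: linear combinations of
eigenfunctions are dense in the continuous functions. Density shows that $f$ is
a measure preserving homeomorphism. The two spaces then have the same Dirichlet
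form. By the Leibniz rule and density they have the same gradient moduli, and so
the same $1$-Lipschitz functions. Since nothing is estimated, the dimension
bound is not needed either (Remark \ref{rem:infty}).

Several ingredients are due to others. Density is classical on manifolds, and
its dual form for positive measures is \cite[Lemma 2.3]{H}. Identifying first
the measure and then, by integrating squares, the eigenvalues follows
\cite{BBG,H}. That the Dirichlet form of an $\RCD$ space determines its distance
is known from \cite{AGS,G,LSW}; we include the few lines needed here.

Theorems \ref{thm:conv} and \ref{thm:kk} follow from rigidity by compactness, as
in \cite{H}. The additional point is that $I_t^{\ba}(X)$ determines $\ba$ only up
to $\Isom(\X)$. The counterexample comes from Ince's classical result on the
Lam\'e equation, see \cite[Chapter 7]{MW}.

\subsection{Organization of the paper}
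The whole proof of Theorem \ref{thm:main} is Lemma \ref{lem:dense} together with
subsection \ref{sub:rigid}. Subsection \ref{sub:mgh} recalls the stability
results which are used only for its consequences. Section \ref{sec:conv}
contains Theorem \ref{thm:conv} and the counterexample, and Section \ref{sec:kk}
contains Theorem \ref{thm:kk}.

\section{$\RCD$ space}
\subsection{Definition and terminology}
We refer to \cite{AGS,EKS} for the definition of $\RCD$ spaces and recall only
what we use. The Sobolev space $H^{1,2}(\X)$ is the domain of the Dirichlet form
$\E(u,v)=\int_X\langle\nabla u,\nabla v\rangle\di\meas_X$, whose generator is
$\Delta_X$. Write $\hat u_j$ for the coefficients of $u\in L^2$ in a spectral
datum. By the spectral theorem,
\begin{equation}\label{eq:form}
H^{1,2}(\X)=\Bigl\{u\in L^2\,;\ \sum_j\lambda_j\hat u_j^2<\infty\Bigr\},\qquad
\E(u,v)=\sum_j\lambda_j\hat u_j\hat v_j .
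\end{equation}
Bounded Sobolev functions form an algebra, and for two of them the Leibniz rule
gives
\begin{equation}\label{eq:leibniz}
\int_X v\,|\nabla u|^2\di\meas_X=\E(u,uv)-\tfrac12\E(u^2,v).
\end{equation}
The Sobolev-to-Lipschitz axiom and the full support of $\meas_X$ give, for
$u\in C(X)$,
\begin{equation}\label{eq:SL}
u\text{ is $1$-Lipschitz}\iff u\in H^{1,2}(\X)\text{ and }|\nabla u|\le1\text{ a.e.}
\end{equation}

A space is \emph{normalized} if its total measure is $1$. Dividing $\meas_X$ by
$\meas_X(X)$, and multiplying each datum by $\sqrt{\meas_X(X)}$, changes neither
the eigenvalues nor the maps $I_t^{\ba}$.

\subsection{Heat flow and its kernel}
We need two standard properties of the heat flow $h_s=e^{s\Delta_X}$, $s>0$.
\begin{enumerate}
\item[(H1)] $h_s$ is a bounded operator from $L^2(X,\meas_X)$ to $C(X)$.
\item[(H2)] $\Lip(h_su)\le e^{-Ks}\Lip(u)$ for every Lipschitz function $u$.
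\end{enumerate}
Property (H1) follows from the continuity of the heat kernel \cite{S}. It is
already behind the definition of $I_t^{\ba}$, since it makes the eigenfunctions
continuous and $I_t^{\ba}$ take values in $\ell^2$. Property (H2) is the
Bakry-\'Emery estimate \cite[Section 6]{AGS}.

\begin{lemma}\label{lem:dense}
The linear span of a spectral datum is uniformly dense in $C(X)$.
\end{lemma}
\begin{proof}
It suffices to approximate a Lipschitz function $u$. The series
$\sum_j\hat u_j\phi_j$ converges to $u$ in $L^2$, so by (H1) the series
$\sum_je^{-\lambda_js}\hat u_j\phi_j$ converges to $h_su$ uniformly. As
$s\to0^+$, the functions $h_su$ converge to $u$ in $L^2$ and are equi-Lipschitz
by (H2). By the Arzel\`a-Ascoli theorem and full support, they converge to $u$
uniformly.
\end{proof}

\section{Spectral distance in the sense of B\'erard-Besson-Gallot}
\subsection{Embedding via eigenfunctions}\label{sub:rigid}
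\begin{theorem}\label{thm:map}
Let $\ba=(\phi_j)$ and $\bb=(\psi_j)$ be spectral data of normalized spaces $\X$
and $\Y$. Any map $f:X\to Y$ with $I_t^{\ba}=I_t^{\bb}\circ f$ is an
isomorphism, and $\psi_j\circ f=\phi_j$ for all $j$.
\end{theorem}
\begin{proof}
Since $\phi_0=\psi_0=1$, the hypothesis says that
\[
\psi_j\circ f=c_j\phi_j,\qquad c_j:=e^{(\lambda_j(\Y)-\lambda_j(\X))t/2},\qquad j\ge0.
\]
The functions $u\in C(Y)$ such that
\begin{equation}\label{eq:key}
u\circ f\in C(X)\quad\text{and}\quad\int_Xu\circ f\di\meas_X=\int_Yu\di\meas_Y
\end{equation}
form a closed subspace. It contains every $\psi_j$, both integrals being $1$ for
$j=0$ and $0$ for $j\ge1$. By Lemma \ref{lem:dense}, \eqref{eq:key} holds for
all $u\in C(Y)$. That is, $f$ is continuous and $f_\sharp\meas_X=\meas_Y$.
Taking $u=\psi_j^2$ gives $c_j=1$, so
\[
\psi_j\circ f=\phi_j,\qquad\lambda_j(\Y)=\lambda_j(\X).
\]
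The $\phi_j$ separate points by Lemma \ref{lem:dense}, so $f$ is injective. Its
image is compact and has full measure, so $f$ is onto. Hence $f$ is a
homeomorphism, and we use it to identify $(Y,\meas_Y)$ with $(X,\meas_X)$.

The two distances $\dist_X,\dist_Y$ now have the same eigenfunctions and
eigenvalues. By \eqref{eq:form} they have the same $H^{1,2}$ and the same $\E$.
Let $u\in H^{1,2}$ be continuous. By \eqref{eq:leibniz} with $v=\phi_j$, the
integrals $\int\phi_j|\nabla u|^2\di\meas_X$ are the same for both distances,
and by Lemma \ref{lem:dense} so is $|\nabla u|$. By \eqref{eq:SL}, the two
distances have the same $1$-Lipschitz functions. Applying this to
$\dist_X(x,\cdot)$ and $\dist_Y(x,\cdot)$ gives $\dist_X=\dist_Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Normalize both spaces. For each $x\in X$ choose $f(x)\in Y$ with
$I_t^{\bb}(f(x))=I_t^{\ba}(x)$, and apply Theorem \ref{thm:map}.
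\end{proof}

\begin{remark}\label{rem:infty}
The same proof covers compact $\RCD(K,\infty)$ spaces. Only (H1) needs a
different reference. For bounded $u$, the function $h_su$ is continuous
\cite[Section 6]{AGS}, and Li's Harnack inequality \cite{L} gives
$|h_su(x)|^2\le C\,h_s(u^2)(y)$ for all $x,y$, where $C$ depends on $K$, $s$ and
the diameter. Integration in $y$ proves (H1). In particular $h_s$ is
Hilbert-Schmidt, so spectral data exist.
\end{remark}

\subsection{mGH and convergence of spectral data}\label{sub:mgh}
Borel maps $g_n:X_n\to Z$ \emph{realize} an mGH convergence $\X_n\to\Z$ if they
are $\epsilon_n$-Gromov-Hausdorff approximations with $\epsilon_n\to0$ and
$(g_n)_\sharp\meas_{X_n}\to\meas_Z$ weakly. With $g_n$ fixed, we write
$\ba_n\to\ba$ if
\[
\sup_{X_n}|\phi_j^{\ba_n}-\phi_j^{\ba}\circ g_n|\to0,\qquad\forall j.
\]
Limit spaces are allowed to be points. For a point we set $\lambda_j=\infty$ for
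$j\ge1$, $I_t=0$ and $p_Z=1/\meas_Z(Z)$, and we regard every sequence of data as
convergent.

\begin{theorem}[Known stability results]\label{thm:known}
For normalized $\RCD(K,N)$ spaces of diameter at most $D$, the following hold.
\begin{enumerate}
\item[(a)] Every sequence has a subsequence which mGH-converges to such a space,
possibly a point.
\item[(b)] If $g_n$ realize $\X_n\to\Z$, then $\lambda_j(\X_n)\to\lambda_j(\Z)$
for all $j$, and every sequence of data of $\X_n$ has a subsequence converging
to a datum of $\Z$.
\item[(c)] With $C=C(K,N,D)$, we have
\[
p_X(x,y,s)=\sum_{j\ge0}e^{-\lambda_js}\phi_j(x)\phi_j(y)\le C\max\{1,s^{-N/2}\}.
\]
\end{enumerate}
\end{theorem}
For (a) see \cite{EKS,GMS}. Part (b) is \cite[Theorem 7.8]{GMS} combined with
the Lipschitz bounds for eigenfunctions in \cite[Appendix]{AHPT}; for a point
limit it follows from the Poincar\'e inequality. The expansion in (c) is in
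\cite[Appendix]{AHPT}, and the bound follows from \cite{JLZ} and the
Bishop-Gromov inequality.

By (c), for every datum we have
\begin{equation}\label{eq:tail}
\sum_{j>m}e^{-\lambda_jt}\phi_j(x)^2\le e^{-\lambda_{m+1}t/2}p_X(x,x,t/2)
\le C(K,N,D,t)\,e^{-\lambda_{m+1}t/2}.
\end{equation}
Thus the maps $I_t^{\ba}$ are continuous, and along a convergent sequence of
spaces their tails are uniformly small. It follows that
\begin{equation}\label{eq:cont}
\ba_n\to\ba\quad\Longrightarrow\quad
\dH\bigl(I_t^{\ba_n}(X_n),I_t^{\ba}(Z)\bigr)\to0,\qquad\forall t>0,
\end{equation}
as in \cite[Theorem 5.19]{AHPT}.

\begin{proof}[Proof of Corollary \ref{cor:nondeg}]
Fix $\ba$ and choose data $\bb_n$ of $\Y$ with
$I_t^{\bb_n}(Y)\to I_t^{\ba}(X)$. Apply (b) and \eqref{eq:cont} to the constant
sequence $\Y$. This gives $\bb$ with $I_t^{\bb}(Y)=I_t^{\ba}(X)$, and Theorem
\ref{thm:main} applies.
\end{proof}

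\section{$\dist_{\mathrm{mGH}}$ vs $\dS$}\label{sec:conv}
\begin{proof}[Proof of Theorem \ref{thm:conv}]
Each condition includes convergence of the total measures, so we may normalize
all spaces. Clearly $(2)\Rightarrow(1)$.

\smallskip
\emph{Proof of $(1)\Rightarrow(5)$.}
Consider a subsequence along which $\X_n\to\Z$, and let $\bb$ be any datum of
$\X$. By (1) there are data $\bb_n$ with $I_t^{\bb_n}(X_n)\to I_t^{\bb}(X)$.
Along a further subsequence $\bb_n\to\bc$, and then
$I_t^{\bc}(Z)=I_t^{\bb}(X)$ by \eqref{eq:cont}. In particular $Z$ is not a
point. Theorem \ref{thm:map} shows that
\begin{equation}\label{eq:uptoiso}
\bb_n\to\bb\circ f\quad\text{for some isomorphism }f:\Z\to\X .
\end{equation}
So every subsequential limit is isomorphic to $\X$, and $\X_n\to\X$.

Fix maps realizing this convergence, and let $S$ be as in (5). Pass to a
subsequence along which $S$ consists of gaps of $\X_n$ and some data $\ba_n$
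converge to a datum $\ba$. Given any $\bb$, apply \eqref{eq:uptoiso} with
$\Z=\X$. For $k\in S$, the functions $\phi_1^{\bb_n},\ldots,\phi_k^{\bb_n}$ are
obtained from $\phi_1^{\ba_n},\ldots,\phi_k^{\ba_n}$ by a matrix in the compact
group $O(k)$. In the limit $W_k^{\bb\circ f}=W_k^{\ba}$ for all $k\in S$, which
proves transitivity.

\smallskip
\emph{Proof of $(5)\Rightarrow(2)$.}
Fix $t$ and maps realizing $\X_n\to\X$. The first term of \eqref{eq:dspec} for
$(\X_n,\X)$ tends to $0$ by (b) and \eqref{eq:cont}. Suppose that the second
does not. The data of $\X$ are compact, by the same two facts for the constant
sequence. So there are $\epsilon>0$ and one datum $\bb$ of $\X$ such that, along
a subsequence,
\begin{equation}\label{eq:far}
\dH\bigl(I_t^{\bc_n}(X_n),I_t^{\bb}(X)\bigr)>3\epsilon
\quad\text{for every datum $\bc_n$ of $\X_n$.}
\end{equation}
Choose a gap $m$ of $\X$ for which the right side of \eqref{eq:tail} is less
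than $\epsilon^2$. We may assume that some data $\ba_n$ converge to a datum
$\ba$, and that the set $S$ of gaps of $\X_n$ in $\{1,\ldots,m\}$ is independent
of $n$. By (b), $m\in S$.

Replacing $\bb$ by $\bb\circ f$ with $f\in\Isom(\X)$ does not change
$I_t^{\bb}(X)$. By (5) we may therefore assume $W_k^{\bb}=W_k^{\ba}$ for
$k\in S$. The matrix in $O(m)$ which takes $(\phi_j^{\ba})_{j=1}^m$ to
$(\phi_j^{\bb})_{j=1}^m$ is then block diagonal, with blocks ending at the
elements of $S$. Applying it to $(\phi_j^{\ba_n})_{j=1}^m$ and keeping the other
entries of $\ba_n$ gives a datum $\bc_n$ of $\X_n$. These converge to a datum
$\bc$ which agrees with $\bb$ up to the index $m$. Hence
$\|I_t^{\bc}-I_t^{\bb}\|_{\ell^2}\le2\epsilon$ on $X$, and \eqref{eq:cont}
contradicts \eqref{eq:far}.

\smallskip
\emph{Proof of the remaining statements.}
Assume $\X_n\to\X$. By (b), each gap of $\X$ is a gap of $\X_n$ for large $n$.
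Consider the converse property:
\begin{equation}\label{eq:nosplit}
\text{an integer which is a gap of infinitely many $\X_n$ is a gap of $\X$.}
\end{equation}
Together with (b) it implies (3), and (3) implies (4). If \eqref{eq:nosplit}
fails, let $k$ be the least integer violating it, and write
$\lambda_k(\X)=\mu_j(\X)$. Along a subsequence,
$\mu_{j+1}(\X_n)=\lambda_{k+1}(\X_n)\to\mu_j(\X)$, so (4) fails. Thus (3), (4)
and \eqref{eq:nosplit} are equivalent.

Under \eqref{eq:nosplit}, each $\mathcal F_S(\X)$ occurring in (5) has one
element, so (5) holds. Conversely, suppose that (5) holds and $\Isom(\X)$ is
finite. If $k$ is a gap of infinitely many $\X_n$, then
$\mathcal F_{\{k\}}(\X)$ is finite, so $k$ is a gap of $\X$. This is
\eqref{eq:nosplit}.
\end{proof}

\begin{example}[(1) does not imply (3) or (4)]\label{ex}
For small $\epsilon\ge0$ put $\alpha:=1+\epsilon\cos2x$. Let $\X_\epsilon$ be
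$\mathbb R/2\pi\mathbb Z$ with the Riemannian metric $\alpha^{-1}\di x^2$ and
the measure $\alpha^{-3/2}\di x$. As $\epsilon\to0$, these weighted circles
converge smoothly to the standard circle $\X_0$. Their Bakry-\'Emery
$2$-Ricci curvature is $O(\epsilon)$, so they are $\RCD(-1,2)$ spaces. The
Laplacian is $\Delta u=(1+\epsilon\cos2x)u''+\epsilon(\sin2x)u'$, and
\begin{equation}\label{eq:ince}
\Delta e^{ikx}=-k^2e^{ikx}-\frac\epsilon2k(k-1)e^{i(k+2)x}-\frac\epsilon2k(k+1)e^{i(k-2)x}.
\end{equation}
Hence $V:=\Span(1,\sin x,\cos x)$ is invariant, and $-\Delta$ has the eigenvalues
$0$, $1-\epsilon$, $1+\epsilon$ on it.

By \eqref{eq:ince}, modulo $V$ the Laplacian preserves the frequencies $k\ge2$
and the frequencies $k\le-2$ separately. So the real operator
$J:e^{ikx}\mapsto i\,\mathrm{sgn}(k)e^{ikx}$ commutes with $\Delta$ on
$C^\infty/V$, and $J^2=-1$ there. Since $\Delta$ is symmetric, its action on
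$C^\infty/V$ is conjugate to its action on $C^\infty\cap V^\perp$. Therefore
every eigenvalue on $V^\perp$ has even multiplicity. As
$\lambda_3(\X_\epsilon)\to4$, for small $\epsilon>0$ we get
\[
\lambda_1(\X_\epsilon)=1-\epsilon,\qquad\lambda_2(\X_\epsilon)=1+\epsilon,\qquad
\lambda_{2j-1}(\X_\epsilon)=\lambda_{2j}(\X_\epsilon)\quad(j\ge2).
\]

Thus $1$ is the only odd gap of $\X_\epsilon$. Every even number is a gap of
$\X_0$, and the rotations of $\X_0$ are transitive on the lines in
$\Span(\sin x,\cos x)$. So (5) holds along any sequence $\epsilon\to0^+$, and
$\dS(\X_\epsilon,\X_0)\to0$ for all $t$. However
\[
\nu_1(\X_\epsilon)=1\ne2=\nu_1(\X_0),\qquad\mu_2(\X_\epsilon)\to1\ne4=\mu_2(\X_0).
\]
\end{example}

\begin{remark}
The proof of $(1)\Rightarrow(3)$ in \cite{H} passes from
$I_t^{\bb_n}(X_n)\to I_t^{\bb}(X)$ to $\bb_n\to\bb$, along approximations fixed
in advance. This omits the isomorphism $f$ in \eqref{eq:uptoiso}.
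\end{remark}

\section{Spectral distance in the sense of Kasue-Kumura}\label{sec:kk}
\begin{proof}[Proof of Theorem \ref{thm:kk}]
Suppose first that $g_n$ realize $\X_n\to\Z$, where $\Z$ may be a point. The
total measures converge. By (c), $q_{X_n}$ and $q_Z$ tend to $0$ uniformly as
$s\to0$ or $s\to\infty$. For $s$ in a compact subinterval of $(0,\infty)$, the
expansion in (c), together with (b) and \eqref{eq:tail}, gives the uniform
convergence of heat kernels known from \cite{AHT}. Thus
\[
\sup_{x,x',s}|q_{X_n}(x,x',s)-q_Z(g_n(x),g_n(x'),s)|\to0 .
\]
In the other direction use maps $g_n':Z\to X_n$ with
$g_n\circ g_n'\to\mathrm{id}$ uniformly, and the uniform continuity of $q_Z$. We
obtain $\dK(\X_n,\Z)\to0$.

Conversely, suppose $\dK(\X_n,\X)\to0$. By (c), each of the spaces $\Y=\X_n,\X$
satisfies $1\le\meas_Y(Y)\,p_Y(y,y,1)\le C$ for all $y$. So the numbers
$\meas_{X_n}(X_n)$ stay away from $0$ and $\infty$. By (a), it suffices to show
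that every subsequential mGH limit $\Z$ is isomorphic to $\X$.

The first part and the triangle inequality give $\dK(\X,\Z)=0$. Since $Z^X$ and
$X^Z$ are compact in the product topology, there are maps $f:X\to Z$ and
$Z\to X$ which preserve the heat kernels at all times. Let $(\phi_j)$ and
$\bb=(\psi_j)$ be data of $\X$ and $\Z$. Comparing coefficients in the two
expansions, we find for every $\lambda\ge0$ that
\begin{equation}\label{eq:gram}
\sum_{\lambda_j(\Z)=\lambda}\psi_j(f(x))\psi_j(f(x'))
=\sum_{\lambda_j(\X)=\lambda}\phi_j(x)\phi_j(x').
\end{equation}
For $\lambda=0$ this says that the total measures agree. Comparing ranks shows
that the multiplicity of $\lambda$ for $\X$ is at most that for $\Z$, and the
map $Z\to X$ gives the reverse inequality. So the spectra agree, and $Z$ is not
a point. Now \eqref{eq:gram} is an equality of Gram matrices, so for each
$\lambda$ the $\psi_j\circ f$ are obtained from the $\phi_j$ by an orthogonal
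matrix. Hence $\bb\circ f$ is a datum of $\X$ and
$I_t^{\bb\circ f}(X)\subset I_t^{\bb}(Z)$. Theorem \ref{thm:main} finishes the
proof.
\end{proof}

\end{document}
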